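\documentclass{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\z}{\mathfrak{z}}
\newcommand{\dd}{\mathfrak{d}}
\newcommand{\Lie}{\mathcal{L}}
\newcommand{\Span}[1]{\operatorname{Span}\{#1\}}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Id}{Id}
\DeclareMathOperator{\im}{Im}

\title{\textbf{Non-holomorphic Killing fields\\ on compact pseudo-Kähler manifolds}}
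\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We show that a Killing field on a compact pseudo-Kähler manifold need not be holomorphic; this answers a question of Derdzinski and Terek and disproves a statement of Yamada. Counterexamples of complex signature $(p,q)$ exist exactly when $p,q\geq1$ and $p+q\geq3$, and flat ones exactly when $p,q\geq2$. Ours are complete Ricci-flat nilmanifolds, built from Lie algebras with a degenerate abelian ideal. We determine which endomorphisms occur as the Lie derivative of the complex structure along a Killing field when the real dimension is at most eight or the complex index is one, and show that in general every nilpotent skew-adjoint antilinear endomorphism occurs as a summand. We also obtain a compact pseudo-hyperkähler manifold with a Killing field that preserves no complex structure in the twistor sphere.
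\end{abstract}

\tableofcontents

\section*{Introduction}

A basic fact of Kähler geometry is that every Killing field on a compact Kähler manifold is holomorphic (see e.g.\ \cite{Ballmann}), so that connected groups of isometries act by biholomorphisms. The proof is short: the Lie derivative of the Kähler form along a Killing field is both parallel and exact, hence its $L^2$ norm is zero. For an indefinite metric this much remains true, but a tensor of norm zero need not vanish. It is therefore not clear whether the theorem belongs to Kähler geometry in all signatures or depends on positivity.\medskip

The indefinite version was stated by Yamada in \cite[Proposition 3.1]{Yamada}. Derdzinski and Terek \cite{DT} pointed out a gap in the argument, and proved the statement in two cases: for compact pseudo-Kähler manifolds satisfying the $\partial\overline\partial$-lemma, and in real dimension four. They left open whether it holds in general (see the end of \cite[Section 3]{DT}), observing that the Lie derivative $\Lie_vJ$ of the complex structure along a Killing field $v$ is always parallel, skew-adjoint, antilinear and nilpotent. To our knowledge, these are the best results available on the problem.\medskip

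Nilmanifolds are a natural place to look for a counterexample. Unless they are tori, they are not formal \cite{Hasegawa} and so violate the $\partial\overline\partial$-lemma. Many of them are pseudo-Kähler; the six-dimensional nilpotent pseudo-Kähler Lie algebras are described in \cite{CFU}, and all nilpotent pseudo-Kähler Lie algebras are Ricci-flat \cite{FPS}. In arbitrary dimension, Conti and Gil-García \cite{CG} classified the pseudo-Kähler Lie algebras with an abelian ideal of codimension one. Their key observation is that this ideal may be degenerate. In that case a null complex line determines a filtration of the Lie algebra, and the pseudo-Kähler condition becomes a linear condition on a block triangular derivation, in which a vector couples the null directions to the non-degenerate ones.\medskip

In this paper, we use that idea to answer the question of Derdzinski and Terek in the negative. The Lie algebras of \cite{CG} do not themselves give counterexamples, because their left-invariant Killing fields are all holomorphic (Proposition~\ref{prop:almostabelian}). In Section~\ref{sec:characterization} we keep the filtration but let the degenerate abelian ideal have codimension two. Two derivations now appear; we find that one of them can be prescribed freely, and the pseudo-Kähler condition then determines the other (Proposition~\ref{prop:characterization}). Choosing the first to be skew-adjoint produces a Killing field that is not holomorphic; Example~\ref{ex:six} is the case of real dimension six. In Section~\ref{sec:curvature} we compute the curvature, and show that in the non-flat examples the Killing field preserves no parallel complex structure, even locally (Corollary~\ref{cor:none}).\medskip

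Section~\ref{sec:signatures} contains the main result, Theorem~\ref{thm:main}: a compact pseudo-Kähler manifold of complex signature $(p,q)$ with a non-holomorphic Killing field exists if and only if $p,q\geq1$ and $p+q\geq3$. Thus, the definite case and the four-dimensional case of \cite{DT} are the only signatures in which the classical theorem holds. For flat manifolds it holds in one further situation, namely complex index one, and in no other (Theorem~\ref{thm:flat}).\medskip

In Section~\ref{sec:classification} we ask which endomorphisms arise as $\Lie_vJ$. As in \cite{CG}, we organize the linear algebra by means of a semigroup generated by blocks. Theorem~\ref{thm:realization} realizes all blocks on compact nilmanifolds, except that those of odd size at least five are only obtained in pairs. It follows that the algebraic restrictions found in \cite{DT} are the only ones in real dimension at most eight and in complex index one, and that the order of nilpotency is unbounded (Corollaries~\ref{cor:low} and~\ref{cor:summand}). We do not decide the case of unpaired odd blocks. Finally, in Section~\ref{sec:hyperkahler} we apply the same construction to pseudo-hyperkähler manifolds.

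\section{Characterization of Killing fields on pseudo-Kähler Lie algebras}\label{sec:characterization}

All manifolds are connected. A pseudo-Kähler manifold $(M,J,g)$ has \emph{complex signature} $(p,q)$ if $g$ has signature $(2p,2q)$; its \emph{complex index} is $\min(p,q)$. We write $\omega=g(J\cdot,\cdot)$ and denote the Levi-Civita connection by $\nabla$. A vector field $v$ is \emph{holomorphic} if $\Lie_vJ=0$, and an endomorphism is \emph{antilinear} if it anticommutes with $J$. For tangent vectors $a,b$, we denote by $a\wedge b$ the skew-adjoint endomorphism
\[
(a\wedge b)X=g(a,X)b-g(b,X)a,
\]
so that $J(a\wedge b)J^{-1}=Ja\wedge Jb$.\medskip

If $v$ is a vector field, $B=\nabla v$ is the endomorphism $X\mapsto\nabla_Xv$, and $C$ is a parallel endomorphism, then
\begin{equation}\label{eq:lie}
\Lie_vC=[C,B],\qquad \operatorname{div}(Cv)=\tr(CB).
\end{equation}
We will need the following observation, whose proof we include for convenience.

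\begin{lemma}[{\cite{DT}}]\label{lem:DT}
Let $v$ be a Killing field on a compact pseudo-Kähler manifold. Then $A=\Lie_vJ$ is parallel, skew-adjoint, antilinear and nilpotent.
\end{lemma}

\begin{proof}
The flow of $v$ preserves $\nabla$, so $A$ is parallel. Since $B=\nabla v$ is skew-adjoint, $A=[J,B]$ is skew-adjoint, and it anticommutes with $J$. For $m\geq1$, we get from \eqref{eq:lie}
\[
\tr A^m=\tr([J,B]A^{m-1})=\tr([A^{m-1},J]B)=\operatorname{div}([A^{m-1},J]v).
\]
The left-hand side is constant and the right-hand side has integral zero. Hence $\tr A^m=0$ for all $m$.
\end{proof}

Now let $(\g,J,g)$ be a pseudo-Kähler Lie algebra, whose elements we view as left-invariant vector fields on the simply connected group $G$. For $v,X,Y\in\g$ we have
\[
(\Lie_vg)(X,Y)=-g([v,X],Y)-g(X,[v,Y]),\qquad (\Lie_vJ)X=[v,JX]-J[v,X].
\]
Thus, $v$ is Killing if and only if $\ad v$ is skew-adjoint, and $\Lie_vJ=[\ad v,J]$. If $\g$ is nilpotent and has a basis with rational structure constants, then $G$ contains a cocompact lattice $\Gamma$ by Malcev's theorem \cite[Theorem 2.12]{Raghunathan}. In this case $J$, $g$ and all the elements of $\g$ descend to the compact nilmanifold $\Gamma\backslash G$.

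\begin{proposition}\label{prop:almostabelian}
If a pseudo-Kähler Lie algebra $\g$ has an abelian ideal $\h$ of codimension one, every Killing field $v\in\g$ is holomorphic.
\end{proposition}

\begin{proof}
If $v\in\h$, then $\ad v$ is skew-adjoint of rank at most one, hence zero. Otherwise $[\g,\g]=[v,\h]$, which is orthogonal to $v$ because $g([v,X],v)=-g(X,[v,v])=0$. Then the one-form $g(v,\cdot)$ is closed. A Killing field with this property is parallel, so $\Lie_vJ=0$ by \eqref{eq:lie}.
\end{proof}

We therefore pass to codimension two, retaining the filtration used in the isotropic case of \cite{CG}. Let $V$ be a vector space with a pseudo-Hermitian structure $(J,g)$ of complex signature $(p-1,q-1)$, and set
\[
\g=\Span{x_1,x_2}\oplus V\oplus\z,\qquad\z=\Span{z_1,z_2},\qquad\h=V\oplus\z.
\]
Extend $J$ and $g$ to $\g$ by declaring $V$ orthogonal to the other two summands and
\begin{equation}\label{eq:structure}
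Jx_1=x_2,\quad Jz_1=z_2,\quad g(x_i,z_j)=\delta_{ij},\quad g(x_i,x_j)=0=g(z_i,z_j).
\end{equation}
Then $\g$ has complex signature $(p,q)$, and $\h$ is degenerate, with $\h^\perp=\z$. Given vectors $w,a_{11},a_{12},a_{21},a_{22}$ in $V$, define a bracket for which $\h$ is abelian, $\z$ is central and
\begin{equation}\label{eq:brackets}
[x_1,x_2]=w,\qquad[x_i,u]=g(a_{i1},u)z_1+g(a_{i2},u)z_2,\quad u\in V.
\end{equation}
The only bracket of basis vectors which may fail to be central is $[x_1,x_2]$, and it commutes with $\h$. Hence the Jacobi identity holds, and $\g$ is nilpotent of step at most three.

\begin{proposition}\label{prop:characterization}
The structure \eqref{eq:structure} is pseudo-Kähler for the bracket \eqref{eq:brackets} if and only if
\begin{equation}\label{eq:condition}
a_{21}=w+2Ja_{11}-a_{12},\qquad a_{22}=Jw-a_{11}.
\end{equation}
Moreover, $x_1$ is Killing if and only if $a_{11}=0$ and $a_{12}=-w$, and it is not holomorphic when $w\neq0$.
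\end{proposition}

\begin{proof}
We first impose that $\omega$ be closed. Since $\omega(\z,\h)=0$, the only triples that give a condition are $(x_1,x_2,u)$ with $u\in V$. We have $\omega(z_1,x_2)=1=-\omega(z_2,x_1)$ and $\omega(z_i,x_i)=0$, so
\[
\omega([x_1,x_2],u)+\omega([x_2,u],x_1)+\omega([u,x_1],x_2)=g(Jw-a_{22}-a_{11},u).
\]
Hence $\omega$ is closed if and only if $a_{11}+a_{22}=Jw$.\medskip

Next, consider the Nijenhuis tensor $N(X,Y)=[JX,JY]-[X,Y]-J[JX,Y]-J[X,JY]$. It vanishes on $\h\times\h$ and on $\g\times\z$, and it satisfies $N(JX,Y)=-JN(X,Y)$. So it suffices to compute, for $u\in V$,
\[
N(x_1,u)=[x_2,Ju]-[x_1,u]-J[x_2,u]-J[x_1,Ju]=g(n,u)z_1-g(Jn,u)z_2,
\]
where $n=a_{22}-a_{11}-J(a_{12}+a_{21})$. The equations $a_{11}+a_{22}=Jw$ and $n=0$ together are equivalent to \eqref{eq:condition}.\medskip

Finally, the symmetric form $g([x_1,X],Y)+g(X,[x_1,Y])$ equals $g(a_{11},u)$ on $(x_1,u)$, equals $g(w+a_{12},u)$ on $(x_2,u)$, and vanishes on all other pairs of basis vectors. This gives the Killing condition. The last claim follows from $(\Lie_{x_1}J)x_1=[x_1,x_2]=w$.
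\end{proof}

\begin{remark}
If $a_{21}=a_{22}=0$, then $\h\oplus\Span{x_2}$ is abelian, and \eqref{eq:condition} forces $a_{11}=Jw$, $a_{12}=-w$. This recovers the coupling term of \cite[Proposition 1.2]{CG}, where the vector is $-w$. The second derivation is what allows us to take $a_{11}=0$ instead.
\end{remark}

For $w\neq0$, we denote by $\g(V,w)$ the pseudo-Kähler Lie algebra in which $x_1$ is Killing. Its nonzero brackets are
\begin{equation}\label{eq:gw}
[x_1,x_2]=w,\qquad[x_1,u]=-g(w,u)z_2,\qquad[x_2,u]=2g(w,u)z_1+g(Jw,u)z_2.
\end{equation}
The structure constants are rational whenever $w$ has integer coordinates in an orthonormal basis of $V$ of the form $u_1,Ju_1,u_2,Ju_2,\dotsc$.

\begin{example}\label{ex:six}
Let $V$ have the positive orthonormal basis $w,w'=Jw$. Then $\g(V,w)$ is the six-dimensional nilpotent Lie algebra
\[
[x_1,x_2]=w,\qquad[x_1,w]=-z_2,\qquad[x_2,w]=2z_1,\qquad[x_2,w']=z_2,
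\]
with a pseudo-Kähler structure of complex signature $(2,1)$. The map $\ad x_1$ sends $x_2$ to $w$, sends $w$ to $-z_2$, and annihilates the other basis vectors. It is skew-adjoint and does not commute with $J$. Hence $x_1$ is a non-holomorphic Killing field on each compact quotient $\Gamma\backslash G$. The pseudo-Kähler structure falls under the classification of \cite{CFU}; what is new is the behaviour of $x_1$.
\end{example}

\section{Curvature of the Lie algebras \texorpdfstring{$\g(V,w)$}{g(V,w)}}\label{sec:curvature}

In this section we describe the geometry of $\g(V,w)$. On a metric Lie algebra, the Levi-Civita connection is the unique family of skew-adjoint operators $\nabla_X$, linear in $X$, such that $\nabla_XY-\nabla_YX=[X,Y]$; its curvature is $R(X,Y)=[\nabla_X,\nabla_Y]-\nabla_{[X,Y]}$. Set
\[
S=z_1\wedge z_2,\qquad T=z_1\wedge w+z_2\wedge Jw.
\]
Both operators commute with $J$, so the next result also gives a second proof that $\g(V,w)$ is pseudo-Kähler.

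\begin{proposition}\label{prop:curvature}
The Levi-Civita connection of $\g(V,w)$ is given by
\[
\nabla_{x_1}=\nabla_{z_1}=\nabla_{z_2}=0,\qquad\nabla_{x_2}=-T,\qquad\nabla_u=g(w,u)S,\quad u\in V.
\]
The curvature satisfies $R(x_1,x_2)=-g(w,w)S$ and $R(\h,\cdot)=0$. In particular, the metric is Ricci-flat, and it is flat if and only if $w$ is null.
\end{proposition}

\begin{proof}
The operators in the statement are skew-adjoint. We have $S\h=0$, $T\z=0$ and
\[
Sx_1=z_2,\quad Sx_2=-z_1,\quad Tx_1=w,\quad Tx_2=Jw,\quad Tu=-g(w,u)z_1-g(Jw,u)z_2.
\]
It follows that
\begin{align*}
\nabla_{x_1}x_2-\nabla_{x_2}x_1&=w,\\
\nabla_{x_1}u-\nabla_ux_1&=-g(w,u)z_2,\\
\nabla_{x_2}u-\nabla_ux_2&=2g(w,u)z_1+g(Jw,u)z_2,
\end{align*}
and the remaining differences vanish. By \eqref{eq:gw}, the connection is torsion-free.\medskip

Since $ST=0=TS$, we get $R(X,Y)=-\nabla_{[X,Y]}$, which gives the curvature. For fixed $Y$ and $Z$, the map $X\mapsto R(X,Y)Z$ takes values in $\z$ and vanishes on $\z$, so its trace is zero.
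\end{proof}

\begin{corollary}\label{cor:complete}
The left-invariant metric defined by $\g(V,w)$ is geodesically complete.
\end{corollary}

\begin{proof}
The velocity of a geodesic, written in the left-invariant frame, is a curve $\xi$ in $\g$ satisfying $\dot\xi=-\nabla_\xi\xi$, and completeness means that all such curves are defined for all times. By Proposition~\ref{prop:curvature}, the components of $\xi$ along $x_1,x_2$ are constant, the component in $V$ has constant derivative, and the derivative of the component in $\z$ is a polynomial in the previous ones. So $\xi$ is polynomial in time.
\end{proof}

One might hope that a Killing field is at least holomorphic for some other parallel complex structure. This also fails.

\begin{corollary}\label{cor:none}
If $g(w,w)\neq0$, the Killing field $x_1$ preserves no parallel complex structure on any nonempty open set.
\end{corollary}

\begin{proof}
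By Proposition~\ref{prop:curvature}, $B=\nabla x_1$ equals $-z_2\wedge w$. Therefore $B^2X=-g(w,w)g(z_2,X)z_2$, and $B^2$ has rank one. By \eqref{eq:lie}, a parallel complex structure preserved by $x_1$ would commute with $B$, forcing the rank of $B^2$ to be even.
\end{proof}

\section{Signatures admitting a non-holomorphic Killing field}\label{sec:signatures}

We can now determine the signatures in which the classical theorem fails.

\begin{theorem}\label{thm:main}
There is a compact pseudo-Kähler manifold of complex signature $(p,q)$ with a non-holomorphic Killing field if and only if
\[
p,q\geq1\quad\text{and}\quad p+q\geq3.
\]
In each of these signatures, the manifold can be chosen to be a geodesically complete Ricci-flat nilmanifold on which the Killing field preserves no parallel complex structure.
\end{theorem}

\begin{proof}
If the inequalities hold, take $V\neq0$ of complex signature $(p-1,q-1)$, and let $w$ be a vector in an orthonormal basis $u_1,Ju_1,\dotsc$ of $V$. Then $\g(V,w)$ has rational structure constants, so it defines a compact pseudo-Kähler nilmanifold of complex signature $(p,q)$. The field $x_1$ is Killing and not holomorphic by Proposition~\ref{prop:characterization}. The other properties follow from Proposition~\ref{prop:curvature} and Corollaries~\ref{cor:complete} and~\ref{cor:none}.\medskip

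The converse consists of the classical theorem and \cite[Theorem B]{DT}; it can also be read off from Lemma~\ref{lem:DT}. Indeed, suppose that $A=\Lie_vJ$ is nonzero. Being nilpotent and skew-adjoint, it forces $g$ to be indefinite. The two-form $g(A\cdot,\cdot)$ is the real part of a nonzero complex-bilinear two-form, so $\ker A$ has complex codimension at least two. Since $\ker A\neq0$, we obtain $p+q\geq3$.
\end{proof}

For flat metrics the answer is different; in particular, the curvature in Example~\ref{ex:six} cannot be avoided. The first step in the proof below is analogous to a classical observation on flat homogeneous spaces \cite{Wolf}.

\begin{theorem}\label{thm:flat}
There is a compact flat pseudo-Kähler manifold of complex signature $(p,q)$ with a non-holomorphic Killing field if and only if $p,q\geq2$.
\end{theorem}

\begin{proof}
If $p,q\geq2$, an orthonormal basis of $V$ as above contains a positive and a negative vector. Their sum $w$ is null, so $\g(V,w)$ is flat by Proposition~\ref{prop:curvature}, and it has rational structure constants.\medskip

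Conversely, let $v$ be a Killing field on a compact flat pseudo-Kähler manifold with $\min(p,q)\leq1$. Then $B=\nabla v$ is parallel, since $\nabla_XB=R(X,v)$. The Hessian of the function $\frac12g(v,v)$ is therefore the parallel tensor $g(B\cdot,B\cdot)$. It is negative semidefinite at a maximum and positive semidefinite at a minimum, hence it is zero. In other words, $\im B$ is totally null.\medskip

Totally null subspaces have real dimension at most two, and $B$ has even rank. So either $B=0$, or at any given point $B=a\wedge b$, with $a,b$ spanning a totally null plane. By \eqref{eq:lie}, the constant $\tr(JB)$ is a divergence, which yields
\[
0=\tr(JB)=-2g(Ja,b).
\]
Thus $\Span{a,b,Ja,Jb}$ is totally null, and must coincide with $\Span{a,b}$. It follows that $B$ is a multiple of $a\wedge Ja$, so that $\Lie_vJ=[J,B]=0$.
\end{proof}

\section{Classification of the Lie derivatives of the complex structure}\label{sec:classification}

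In this section we study to what extent the conclusion of Lemma~\ref{lem:DT} is optimal. In Subsection~\ref{sec:orbits} we decompose the endomorphisms it allows into blocks, in Subsection~\ref{sec:realization} we realize blocks on compact manifolds, and in Subsection~\ref{sec:low} we specialize to low dimensions.

\subsection{Orbits of antilinear endomorphisms}\label{sec:orbits}

By a \emph{type} we mean an isomorphism class of quadruples $(W,J,g,A)$, where $(W,J,g)$ is a pseudo-Hermitian vector space and $A$ is a nilpotent, skew-adjoint, antilinear endomorphism. Types form an abelian semigroup under orthogonal direct sum. By Lemma~\ref{lem:DT}, a Killing field $v$ on a compact pseudo-Kähler manifold $M$ determines the type $(T_xM,J,g,\Lie_vJ)$, which does not depend on $x$; we say that $v$ \emph{realizes} this type.\medskip

For $k\geq1$, let $P_k$ be the complex vector space with basis $e_0,\dotsc,e_{k-1}$, endowed with the antilinear map $A$ such that $Ae_j=e_{j+1}$, where $e_k=0$. We define the following \emph{blocks}.
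\begin{itemize}
\item For $k=2r+1$, the block $\Delta_k^\pm$ is $P_k$ with the real part of the Hermitian form
\[
h(e_i,e_j)=\pm(-1)^{i+r}\delta_{i+j,k-1}.
\]
The complex signature is $(r+1,r)$ for $\Delta_k^+$ and $(r,r+1)$ for $\Delta_k^-$.
\item For any $k$, the block $H_k$ is $P_k\oplus P_k^*$, where $J$ and $A$ act on the real dual $P_k^*$ by minus their transposes, both summands are totally null, and $g$ pairs them by duality. The complex signature is $(k,k)$.
\end{itemize}
We will recognize $H_k$ by the following property, which is immediate from the definition:
\begin{equation}\label{eq:hyperbolic}
\parbox{0.8\textwidth}{if $W=W_1\oplus W_2$, where both summands are totally null and invariant under $J$ and $A$, and $W_1\cong P_k$, then $W$ has type $H_k$.}
\end{equation}
For instance, $\Delta_k^++\Delta_k^-=H_k$ for $k$ odd, as one sees by taking the diagonal and the antidiagonal.\medskip

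The next lemma is an antilinear counterpart of the decomposition of \cite{BC} used in \cite{CG}, and it is proved by the same classical method.

\begin{lemma}\label{lem:blocks}
Every type is a sum of blocks $\Delta_k^\pm$ with $k$ odd and $H_k$ with $k$ even.
\end{lemma}

\begin{proof}
Let $(W,J,g,A)$ be a nonzero quadruple, and let $k$ be minimal with $A^k=0$. The form $\beta(X,Y)=g(A^{k-1}X,Y)$ is nonzero. It is the real part of a Hermitian form if $k$ is odd, and of a complex-bilinear skew form if $k$ is even. Hence $\beta$ is non-degenerate on some complex subspace $U$, of complex dimension one if $k$ is odd and two if $k$ is even. For $X,Y\in U$,
\[
g(A^iX,A^jY)=\begin{cases}(-1)^j\beta(X,Y)&\text{if }i+j=k-1,\\0&\text{if }i+j\geq k.\end{cases}
\]
It follows that the sum $U+AU+\dots+A^{k-1}U$ is direct and non-degenerate. This subspace and its orthogonal complement are invariant under $J$ and $A$, so by induction on the dimension we may assume that it equals $W$.\medskip

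Let $g_0$ be the metric that agrees with $g$ on $A^iU\times A^jU$ when $i+j=k-1$, and is zero there otherwise. Both $J$ and $A$ are skew-adjoint for $g_0$. If $k$ is odd, the basis $e_j=A^jX$, with $X\in U$ and $\beta(X,X)=\pm1$, identifies $(W,J,g_0,A)$ with $\Delta_k^+$ or $\Delta_k^-$. If $k$ is even, any two complementary complex lines in $U$ generate subspaces as in \eqref{eq:hyperbolic}, and we obtain $H_k$.\medskip

Write $g=g_0(\Phi\cdot,\cdot)$. Then $\Phi$ is $g_0$-self-adjoint and commutes with $J$ and $A$. As $g-g_0$ vanishes on $W\times A^{k-1}U$, the operator $\Phi-\Id$ maps $W$ into $AW$, and is therefore nilpotent. The binomial series then gives a square root $\Psi$ of $\Phi$ which is a real polynomial in $\Phi$. It commutes with $J$ and $A$ and satisfies $g=g_0(\Psi\cdot,\Psi\cdot)$, so $g$ and $g_0$ define the same type.
\end{proof}

\subsection{Realization in arbitrary dimensions}\label{sec:realization}

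\begin{theorem}\label{thm:realization}
Every sum of blocks $\Delta_1^\pm$, $\Delta_3^\pm$ and $H_k$, $k\geq1$, is realized by a Killing field on a compact, geodesically complete, Ricci-flat pseudo-Kähler nilmanifold. If no block $\Delta_3^\pm$ is used, the metric can be chosen flat.
\end{theorem}

For the proof we need two lemmas. The first one turns any pseudo-Kähler Lie algebra into a nilpotent one; it is a variant of the prolongation by truncated polynomials of \cite{Takiff,Morimoto}. Let $\Lambda_k=\R[s]/(s^k)$, and let $\tau\colon\Lambda_k\to\R$ denote the coefficient of $s^{k-1}$. Given a pseudo-Kähler Lie algebra $(\dd,J,g)$, let $\dd[k]$ be the space $\dd\otimes\Lambda_k$ with the complex structure $J\otimes1$ and
\[
[X\otimes\varphi,Y\otimes\psi]=[X,Y]\otimes s\varphi\psi,\qquad g(X\otimes\varphi,Y\otimes\psi)=g(X,Y)\,\tau(\varphi\psi).
\]

\begin{lemma}\label{lem:prolongation}
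The space $\dd[k]$ is a nilpotent pseudo-Kähler Lie algebra with a complete metric, which is flat if $\dd$ is flat. If $v\in\dd$ is Killing, then $v\otimes1$ is Killing, and the Lie derivative of $J\otimes1$ along it is $(\Lie_vJ)\otimes s$.
\end{lemma}

\begin{proof}
The Jacobi identity is inherited from $\dd$, and the bracket raises the degree in $s$, so $\dd[k]$ is nilpotent. The metric is non-degenerate because $\tau(\varphi\psi)$ is. The operators $\nabla_{X\otimes\varphi}=\nabla_X\otimes s\varphi$ are skew-adjoint, commute with $J\otimes1$ and define a torsion-free connection. Hence the structure is pseudo-Kähler, with curvature
\[
R(X\otimes\varphi,Y\otimes\psi)=R(X,Y)\otimes s^2\varphi\psi.
\]
In the equation $\dot\xi=-\nabla_\xi\xi$, the derivative of each coefficient of $\xi$ depends only on coefficients of lower degree in $s$, so all solutions are polynomial in time. The last claim follows from $\ad(v\otimes1)=\ad v\otimes s$.
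\end{proof}

We apply this to a four-dimensional Lie algebra, which again has a degenerate abelian ideal of codimension two; it is $\dd_{4,2}$ in the classification of \cite{Ovando}. Let $f_1,f_2$ be the standard basis of $\R^2$. For $a=a_1f_1+a_2f_2$, set
\[
L_a=\begin{pmatrix}a_1&0\\a_2&-a_1\end{pmatrix},\qquad\text{so that}\qquad L_af_1=a,\quad[L_a,L_{a'}]=L_{L_aa'-L_{a'}a}.
\]
From now on, $\dd$ is the semidirect product of this Lie algebra of matrices with $\R^2$; explicitly, $\dd=\R^2\oplus\R^2$ with
\[
[(a,b),(a',b')]=(L_aa'-L_{a'}a,\ L_ab'-L_{a'}b).
\]
We endow it with
\[
J(a,b)=(-b,a),\qquad g\bigl((a,b),(a',b')\bigr)=\det(a,b')-\det(b,a').
\]

\begin{lemma}\label{lem:d}
The Lie algebra $(\dd,J,g)$ is pseudo-Kähler and flat. The element $v=(0,f_1)$ is Killing, and $E=\Lie_vJ$ is given by $E(a,b)=(-a,b)$.
\end{lemma}

\begin{proof}
Since $L_a$ is traceless, the operators $\nabla_{(a,b)}=L_a\oplus L_a$ are skew-adjoint. They commute with $J$, define a torsion-free connection, and form a representation of $\dd$; this proves the first claim. Next, $[v,(a,b)]=(0,-a)$, so
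\[
g\bigl([v,(a,b)],(a',b')\bigr)=\det(a,a')
\]
is skew-symmetric. Finally, $E(a,b)=[v,(-b,a)]-J(0,-a)=(-a,b)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:realization}]
Products of manifolds, with the sum of the Killing fields, realize sums of types and retain the properties in the statement. So it is enough to treat one block at a time. The blocks $\Delta_1^\pm$ are realized by flat elliptic curves.\medskip

Consider $\g(V,w)$ with $V$ of complex dimension one and $g(w,w)=\pm1$. By \eqref{eq:gw}, the endomorphism $A=\Lie_{x_1}J$ satisfies $Ax_1=w$ and $Aw=\mp z_1$. By Lemma~\ref{lem:blocks}, a type of complex dimension three with $A^2\neq0$ consists of a single block of size three, whose sign is determined by the signature. Thus, $x_1$ realizes $\Delta_3^\pm$.\medskip

Finally, $\dd[k]$ has rational structure constants. By Lemmas~\ref{lem:prolongation} and~\ref{lem:d}, it defines a complete flat compact nilmanifold with a Killing field such that $A=E\otimes s$. The subspaces
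\[
W_i=\Span{(f_i,0),(0,f_i)}\otimes\Lambda_k,\qquad i=1,2,
\]
are complementary, totally null and invariant under $J$ and $A$. The basis $e_j=(0,f_1)\otimes s^j$ identifies $W_1$ with $P_k$. By \eqref{eq:hyperbolic}, the type is $H_k$.
\end{proof}

\begin{corollary}\label{cor:summand}
For every type $(W,J,g,A)$, the sum $(W,J,g,A)+(W,J,-g,A)$ is realized on a compact flat pseudo-Kähler manifold. In particular, the order of nilpotency of $\Lie_vJ$ can be any positive integer.
\end{corollary}

\begin{proof}
Changing the sign of the metric exchanges $\Delta_k^+$ with $\Delta_k^-$ and preserves $H_k$. By Lemma~\ref{lem:blocks}, the sum in the statement is therefore a sum of blocks $H_k$, and Theorem~\ref{thm:realization} applies.
\end{proof}

\subsection{Classification in low dimension and low index}\label{sec:low}

\begin{corollary}\label{cor:low}
Every type with $A^4=0$ is realized on a compact pseudo-Kähler manifold. Consequently, if $p+q\leq4$ or $\min(p,q)\leq1$, an endomorphism of $\C^{p,q}$ occurs as $\Lie_vJ$, for a Killing field $v$ on some compact pseudo-Kähler manifold, if and only if it is nilpotent, skew-adjoint and antilinear.
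\end{corollary}

\begin{proof}
If $A^4=0$, Lemma~\ref{lem:blocks} only produces the blocks $\Delta_1^\pm$, $H_2$, $\Delta_3^\pm$ and $H_4$, all covered by Theorem~\ref{thm:realization}. Every other block in that lemma has complex dimension at least five and complex index at least two. The necessity of the three conditions is Lemma~\ref{lem:DT}.
\end{proof}

Explicitly, the types realized by non-holomorphic Killing fields in real dimensions six and eight are the following.
\[
\begin{array}{c|c|l}
\text{real dimension}&\text{complex signature}&\text{types}\\\hline
6&(2,1)&\Delta_3^+\\
6&(1,2)&\Delta_3^-\\
8&(3,1)&\Delta_3^++\Delta_1^+\\
8&(1,3)&\Delta_3^-+\Delta_1^-\\
8&(2,2)&\Delta_3^++\Delta_1^-,\quad\Delta_3^-+\Delta_1^+,\quad H_2
\end{array}
\]

\begin{remark}
The smallest types not covered by Theorem~\ref{thm:realization} are $\Delta_5^\pm$, in real dimension ten. We do not know whether they are realized on a compact manifold.
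\end{remark}

\section{Pseudo-hyperkähler nilmanifolds}\label{sec:hyperkahler}

On a compact hyperkähler manifold, the classical theorem shows that Killing fields preserve every complex structure in the twistor sphere. In this last section we show that in indefinite signature they may preserve none.

\begin{proposition}\label{prop:hyperkahler}
There is a compact flat pseudo-hyperkähler nilmanifold of real dimension $16$ with a Killing field that is not holomorphic for any complex structure in the twistor sphere.
\end{proposition}

\begin{proof}
Write the Lie algebra of Lemma~\ref{lem:d} as $\dd=\R^2\otimes\R^2$, so that $g=\det\otimes\det$ and the operators $\nabla_X$ act on the first factor. Then $\mathfrak{sl}(2,\R)$, acting on the second factor, consists of parallel skew-adjoint endomorphisms. It is spanned by $J$, $E$ and $JE$, and it contains $\ad v$ as a nonzero nilpotent element.\medskip

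Regard the complexification $\dd_\C$ as a real Lie algebra, with the real part of the complex-bilinear extension of $g$ as its metric. Its Levi-Civita connection is the complex-bilinear extension of $\nabla$, so it is flat, and $v$ is Killing. The elements
\[
I_1=J,\qquad I_2=iE,\qquad I_3=iJE
\]
of $\mathfrak{sl}(2,\C)$ are parallel, skew-adjoint and satisfy the quaternion relations. The centralizer of $\ad v$ in $\mathfrak{sl}(2,\C)$ consists of the multiples of $\ad v$, which are nilpotent. Hence $[\ad v,I]\neq0$ for every $I=c_1I_1+c_2I_2+c_3I_3$ with $(c_1,c_2,c_3)$ a real unit vector.\medskip

Applying Lemma~\ref{lem:prolongation} to each such $I$, we see that $\dd_\C[2]$ is a flat nilpotent pseudo-hyperkähler Lie algebra of real dimension $16$, on which $v\otimes1$ is Killing and
\[
\Lie_{v\otimes1}(I\otimes1)=[\ad v,I]\otimes s\neq0.
\]
The structure constants are rational, so these data descend to a compact nilmanifold.
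\end{proof}

\end{document}
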